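\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb C}
\def\K{\mathbb K}
\def\OO{\mathcal O}
\def\UU{\mathcal U}
\def\VV{\mathcal V}
\def\RR{\mathcal R}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Reducible spectral curves of Jacobi pencils]{Reducible spectral curves of Jacobi pencils of even size}
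\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boris Shapiro has conjectured that, among Jacobi pencils of even size $n$ with distinct diagonal entries and nonzero couplings, those with a reducible spectral curve have codimension $n-2$.
We prove this for every even $n\geq4$.
The proof uses a recursion operator on the Jacobian matrix of the characteristic polynomial to show that every factorization imposes at least $n-2$ independent conditions to first order.

We also determine which quadratic factors occur, and show that each of them occurs for a real pencil.
An appendix treats the easier case of odd size, so that Shapiro's codimension formula is obtained for all $n\geq3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{section:introduction}

The eigenvalues of a matrix pencil $A+wB$ are the branches of an algebraic function of $w$.
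Any two of them are joined by analytic continuation exactly when the spectral curve of the pencil is irreducible.
For tridiagonal pencils, this is a question about polynomials given by a three-term recurrence, the same polynomials which underlie continued fractions and the Toda lattice.
In this paper we determine how large a family of tridiagonal pencils with reducible spectral curves can be.

Let $n\geq3$ and $[n]\coloneqq\{1,\ldots,n\}$.
A \emph{Jacobi pencil} of size $n$ is a matrix
\begin{align*}
J(w)=\begin{pmatrix}
a_1&wb_1&&\\
wb_1&a_2&\ddots&\\
&\ddots&\ddots&wb_{n-1}\\
&&wb_{n-1}&a_n
\end{pmatrix},
\end{align*}
and its \emph{spectral curve} is the plane curve defined by
$\chi_J(\lambda,w)\coloneqq\det(\lambda I_n+J(w))$.
If some coupling $b_i$ vanishes, then the matrix splits into blocks, and if two diagonal entries agree, then two branches meet at $w=0$.
We therefore work on the open set
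\begin{align*}
\UU_n\coloneqq\{(a,b)\in\C^n\times\C^{n-1}\mid a_i\neq a_j\ \textrm{for}\ i\neq j,\ \ b_1\cdots b_{n-1}\neq0\},
\end{align*}
and we denote by $\RR_n\subset\UU_n$ the locus where $\chi_J$ is reducible.

Reducibility of these curves was studied by Shapiro \cite{Sha}, whose principal stratum we take to be the set $\UU_n$ above.
He classified the case $n=4$, analyzed the case $n=8$, and found a family of codimension $n-2$ with a quadratic factor.
This led him to the formula \cite[Conjecture~8.2]{Sha}
\begin{align}\label{eq:conjecture}
\codim_{\UU_n}\RR_n=
\begin{cases}
(n-1)/2&\textrm{if $n$ is odd},\\
n-2&\textrm{if $n$ is even}.
\end{cases}
\end{align}
A dimension count does not prove this.
Two factors of degree about $n/2$ meet in a number of points which is quadratic in $n$, while $\UU_n$ has only dimension $2n-1$.
Such factorizations exist nevertheless (Example~\ref{example:Kac}), so the conditions imposed by the intersection points are far from independent.
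Our main result settles the even case of \eqref{eq:conjecture}.

\begin{theorem}\label{theorem:intro_main}
If $n\geq4$ is even, then $\codim_{\UU_n}\RR_n=n-2$.
\end{theorem}

The lower bound comes from a statement about tangent spaces, Theorem~\ref{theorem:main}, which is valid at every point of $\RR_n$.
The case of odd size follows from much simpler arguments, and we include them in the appendix.

\begin{corollary}\label{corollary:intro_all}
The formula \eqref{eq:conjecture} holds for every $n\geq3$.
\end{corollary}

We next describe components on which the value $n-2$ is attained.
Since $\chi_J(\lambda,0)=\prod_j(\lambda+a_j)$, a monic factor of $\chi_J$ restricts at $w=0$ to $\prod_{j\in I}(\lambda+a_j)$ for a subset $I\subset[n]$, which we call its \emph{index set}.
For $i<j$, let $\RR_n^{i,j}$ be the set of pencils in $\UU_n$ having an irreducible factor with index set $\{i,j\}$.
In \cite[Section~8]{Sha} Shapiro asks for a construction of the strata belonging to the inner pairs $\{i,n+1-i\}$, and asks which of them contain real Jacobi pencils.

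\begin{theorem}\label{theorem:intro_quadratic}
The set $\RR_n^{i,j}$ is nonempty if and only if $i+j=n+1$.
In this case it has pure codimension $n-2$, and it contains a pencil with real $a_k$ and positive $b_k$.
\end{theorem}

Our arguments rest on several known devices.
The derivative of the characteristic polynomial of a Hessenberg matrix with respect to a diagonal entry is a product of two principal minors.
Horiguchi and Shirato \cite[Section~8]{HS} use this form of the Jacobian matrix to compute singular loci, and we need its tridiagonal case.
The fact that products of eigenfunctions are eigenvectors of a recursion operator is a classical idea in integrable systems \cite{GGKM}.
We derive a finite version, of the kind attached to the Volterra lattice of \cite{KvM}.
We also use reduced bases of polynomial modules \cite{For}, and an elementary lemma in the spirit of the linear Vosper theorem of \cite{BSZ}.
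The step which produces the sharp constant is the degree inequality of Proposition~\ref{proposition:key}.

Here is an outline.
Section~\ref{section:continuants} rewrites the problem in terms of continuants of linear forms, and Section~\ref{section:Jacobian} describes the tangent spaces of the reducible locus.
The main theorem is stated in Section~\ref{section:main}.
We construct the recursion operator in Section~\ref{section:operator} and study its effect on certain minimal indices in Section~\ref{section:indices}.
These results are combined in Section~\ref{section:proof}.
Section~\ref{section:quadratic} deals with quadratic factors and completes the proofs of Theorems~\ref{theorem:intro_main} and \ref{theorem:intro_quadratic}.
Corollary~\ref{corollary:intro_all} is deduced in Appendix~\ref{section:odd}.

\section{Continuants}
\label{section:continuants}

In this section we pass from Jacobi pencils to a homogeneous model on which $\GL_2(\C)$ acts.

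\begin{definition}
The \emph{continuants} in the variables $\ell_1,\ldots,\ell_n,t$ are defined by $D^{[i,i-2]}=0$, $D^{[i,i-1]}=1$, and
\begin{align}\label{eq:recurrence}
D^{[i,j]}=\ell_jD^{[i,j-1]}-tD^{[i,j-2]}\qquad(i\leq j).
\end{align}
We put $\chi\coloneqq D^{[1,n]}$ and $L\coloneqq D^{[1,n-1]}$.
\end{definition}

For $t=w^2$, the polynomial $D^{[i,j]}$ is the determinant of the tridiagonal matrix with diagonal $\ell_i,\ldots,\ell_j$ and off-diagonal entries $w$.
Hence it also satisfies $D^{[i,j]}=\ell_iD^{[i+1,j]}-tD^{[i+2,j]}$, and $\chi$ is unchanged when the order of $\ell_1,\ldots,\ell_n$ is reversed.

\begin{lemma}\label{lemma:identity}
For $i\in[n]$, we have $LD^{[i+1,n]}\equiv t^{n-i}D^{[1,i-1]}\pmod\chi$.
In particular,
\begin{align}\label{eq:unit}
LD^{[2,n]}\equiv t^{n-1}\pmod\chi.
\end{align}
\end{lemma}

\begin{proof}
For $j\geq i$, put $X_j=D^{[1,j-1]}D^{[i+1,j]}-D^{[1,j]}D^{[i+1,j-1]}$.
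Then $X_i=D^{[1,i-1]}$, and \eqref{eq:recurrence} gives $X_j=tX_{j-1}$ for $j>i$.
Take $j=n$.
\end{proof}

Let $S=\C[x,y,t]$ be graded by $\deg x=\deg y=1$ and $\deg t=2$, and let $S_d$ be its part of degree $d$.
Set
\begin{align*}
\VV_n\coloneqq\{\ell=(\ell_1,\ldots,\ell_n)\in S_1^n\mid \textrm{the $\ell_i$ are pairwise linearly independent}\}.
\end{align*}
This is an open subset of $\C^{2n}$.
For $\ell\in\VV_n$ we regard $\chi$ as an element of $S_n$.

The form $\chi|_{t=0}=\ell_1\cdots\ell_n$ is squarefree.
Therefore $\chi$ is squarefree, and each factor $F$ of $\chi$ can be scaled so that $F|_{t=0}=\prod_{j\in I}\ell_j$ for a subset $I\subset[n]$.
We again call $I$ the index set of $F$.
It has $\deg F$ elements, and it determines $F$ because the index sets of the irreducible factors partition $[n]$.
Let $\tilde\RR_n\subset\VV_n$ be the closed subset where $\chi$ is reducible, and let $\tilde\RR_n^{i,j}$ be the subset where $\chi$ has an irreducible factor with index set $\{i,j\}$.

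\begin{proposition}\label{proposition:models}
The irreducible components of $\RR_n$ in $\UU_n$ have the same set of codimensions as those of $\tilde\RR_n$ in $\VV_n$.
The same is true of $\RR_n^{i,j}$ and $\tilde\RR_n^{i,j}$.
\end{proposition}

\begin{proof}
The polynomial $\chi_J$ is monic in $\lambda$ and even in $w$.
If $F(\lambda,w)$ is a monic factor, then $F(\lambda,-w)$ is a monic factor with the same index set, so the two are equal.
Thus all factors of $\chi_J$ are polynomials in $\lambda$ and $w^2$.

The polynomial $\chi_J$ depends only on $a$ and on $c_i=b_i^2$, and the map $(a,b)\mapsto(a,c)$ is a finite \'etale cover of $\UU_n$.
On the other hand, let $\VV_n^\circ\subset\VV_n$ be the open set where $\ell_i=r_i(x+a_iy)$ with $r_i\neq0$ for all $i$.
The formula $c_i=1/(r_ir_{i+1})$ identifies $\VV_n^\circ$ with the product of $\C^*$ and the space of pairs $(a,c)$, and \eqref{eq:recurrence} gives
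\begin{align*}
\chi(\lambda,1,w^2)=r_1\cdots r_n\,\chi_J(\lambda,w).
\end{align*}
So the loci in $\UU_n$ and in $\VV_n^\circ$ are inverse images of the same locus under smooth surjections.
Finally, the loci in $\VV_n$ are stable under the connected group $\GL_2(\C)$ acting on $x,y$.
Hence each of their components is stable and meets $\VV_n^\circ$.
\end{proof}

\begin{example}\label{example:Kac}
Take $a_i=n+1-2i$ and $b_i=\sqrt{i(n-i)}$, as in the classical Sylvester--Kac matrix.
Then $J(w)$ represents $\left(\begin{smallmatrix}1&w\\w&-1\end{smallmatrix}\right)$ in the irreducible $n$-dimensional representation of $\mathfrak{sl}_2(\C)$.
Its eigenvalues are therefore $(n+1-2i)\sqrt{1+w^2}$ for $i\in[n]$.
For each $i\leq n/2$ we obtain the irreducible factor
\begin{align*}
\lambda^2-(n+1-2i)^2(1+w^2)
\end{align*}
with index set $\{i,n+1-i\}$.
When $n$ is odd, $\lambda$ is a factor as well.
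\end{example}

\section{Jacobian matrix and tangent spaces}
\label{section:Jacobian}

Write $\partial_i=\partial/\partial\ell_i$.
A cofactor expansion gives
\begin{align}\label{eq:Jacobian}
\partial_i\chi=D^{[1,i-1]}D^{[i+1,n]},\qquad
\partial_iL=D^{[1,i-1]}D^{[i+1,n-1]}\qquad(i\in[n])
\end{align}
(cf.\ \cite[Section~8]{HS}).
The first order variation of $\chi$ in a direction $v=(v_1,\ldots,v_n)$ is
\begin{align*}
\delta(v)\coloneqq\sum_{i=1}^nv_i\,\partial_i\chi.
\end{align*}

\begin{definition}
For $\ell\in\VV_n$ and a factorization $\chi=FG$, we set
\begin{align*}
T(F,G)\coloneqq\{v\in S_1^n\mid\delta(v)\in(F,G)\},
\end{align*}
where $(F,G)$ is the ideal of $S$ generated by $F$ and $G$.
\end{definition}

\begin{lemma}\label{lemma:tangent}
Let $Z\subset\VV_n$ be an irreducible subvariety and let $I\subset[n]$.
Suppose that for general $\ell\in Z$ there is a factorization $\chi=FG$ in which $F$ has index set $I$.
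Then $\dim Z\leq\dim T(F,G)$ for general $\ell\in Z$.
\end{lemma}

\begin{proof}
Consider the variety of triples $(\ell,F,G)\in Z\times S_{|I|}\times S_{n-|I|}$ such that $\chi=FG$ and $F|_{t=0}=\prod_{j\in I}\ell_j$.
It dominates $Z$.
By generic smoothness, every tangent vector $v$ to $Z$ at a general point lifts to a tangent vector $(v,\dot F,\dot G)$ of this variety.
Differentiating $\chi=FG$, we obtain $\delta(v)=\dot FG+F\dot G$.
\end{proof}

\section{The main theorem}
\label{section:main}

From here until the end of Section~\ref{section:proof}, we assume that $n=2g$ is even.
The coefficient of $t^g$ in $\chi$ is $(-1)^g$.
A form of degree $d$ has degree at most $d/2$ in $t$, so equality must hold for each factor of $\chi$.
In other words, each factor has an even degree $2e$ and is, up to a nonzero constant, monic of degree $e$ in $t$.

\begin{theorem}\label{theorem:main}
Let $n$ be even and $\ell\in\tilde\RR_n$.
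Let $F$ be an irreducible factor of $\chi$ of the least degree, and write $\chi=FG$.
Then $\dim T(F,G)\leq n+2$.
\end{theorem}

The proof occupies the next three sections.
We first record the consequence that we need.

\begin{corollary}\label{corollary:lower}
If $n$ is even, then every component of $\RR_n$ has codimension at least $n-2$.
\end{corollary}

\begin{proof}
Let $Z$ be a component of $\tilde\RR_n$.
The partition of $[n]$ into the index sets of the irreducible factors is constant on a dense open subset of $Z$.
Lemma~\ref{lemma:tangent} and Theorem~\ref{theorem:main} give $\dim Z\leq n+2$.
Since $\dim\VV_n=2n$, we conclude by Proposition~\ref{proposition:models}.
\end{proof}

Fix $\ell,F,G$ as in Theorem~\ref{theorem:main}, and put
\begin{align*}
\deg F=2e,\qquad\deg G=2f,\qquad e+f=g,\qquad 1\leq e\leq f.
\end{align*}
The resultant $\Res_t(F,G)$ is a nonzero binary form of degree $2ef$.
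After a linear change of $x,y$, we may assume that $y$ divides neither this form nor any $\ell_i$.
We then set $x=\lambda$ and $y=1$, keeping the same letters for the resulting polynomials in $\lambda,t$.
The ring
\begin{align*}
Q\coloneqq\C[\lambda,t]/(F,G)
\end{align*}
has dimension $\deg_\lambda\Res_t(F,G)=2ef$ over $\C$.

We write $\ell=\lambda\alpha+\beta$ with $\alpha,\beta\in\C^n$.
Let $\K=\C(\lambda)$, and let $\langle\ ,\ \rangle$ be the standard bilinear form on $\K^n$.
The degree of a rational function is the degree of its numerator minus that of its denominator.
The degree of a vector, a matrix, or an element of $\bigwedge^p\K^n$ is the largest degree of its coordinates.

\section{Properties of the recursion operator}
\label{section:operator}

In this section we realize multiplication by $t$ on the entries of the Jacobian matrix by a matrix of small degree in $\lambda$.
Let $\nabla\chi=(\partial_i\chi)_i$ and $\nabla L=(\partial_iL)_i$, regarded as column vectors.

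\begin{proposition}\label{proposition:operator}
There is an $n\times n$ matrix $R$ over $\C[\lambda]$ of degree at most $2$ such that
\begin{align*}
R\,\nabla\chi\equiv t\,\nabla\chi,\qquad R\,\nabla L\equiv t\,\nabla L\pmod\chi.
\end{align*}
\end{proposition}

\begin{proof}
Since $\chi$ is squarefree and monic in $t$ up to sign, it is enough to verify the congruences at each root $t\in\overline\K$ of $\chi$.
Such a root is nonzero, and we write $t=w^2$.
Consider the equations
\begin{align}\label{eq:difference}
w(\theta_{i-1}+\theta_{i+1})=\ell_i\theta_i\qquad(i\in[n])
\end{align}
for a sequence $\theta_0,\ldots,\theta_{n+1}$.
The sequence $\psi_i=w^{-i}D^{[1,i-1]}$ is a solution with $\psi_0=\psi_{n+1}=0$.
The sequences $w^iD^{[i+1,n]}$ and $w^iD^{[i+1,n-1]}$ $(0\leq i\leq n)$ also extend to solutions.
By \eqref{eq:Jacobian}, both $\nabla\chi$ and $\nabla L$ are thus of the form $u=(u_i)_{i\in[n]}$, where $u_i=\psi_i\theta_i$ for a solution $\theta$.

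For such a vector we have $u_0=u_{n+1}=0$.
Put $z_i=w(\psi_i\theta_{i+1}+\psi_{i+1}\theta_i)$ for $0\leq i\leq n$.
By \eqref{eq:difference}, the quantity $\psi_{i+1}\theta_i-\psi_i\theta_{i+1}$ does not depend on $i$, and so $\psi_1\theta_0=-\psi_n\theta_{n+1}$.
Together with \eqref{eq:difference}, this gives
\begin{align}\label{eq:z}
z_0+z_n=0,\qquad z_{i-1}+z_i=2\ell_iu_i\qquad(i\in[n]).
\end{align}
Using \eqref{eq:difference} once more, we find
\begin{align}\label{eq:u}
\ell_i(z_i-z_{i-1})
&=t(\psi_{i+1}+\psi_{i-1})(\theta_{i+1}-\theta_{i-1})+t(\theta_{i+1}+\theta_{i-1})(\psi_{i+1}-\psi_{i-1})\\
&=2t(u_{i+1}-u_{i-1}).\notag
\end{align}

Because $n$ is even, the homogeneous system belonging to \eqref{eq:z} has only the zero solution.
Hence each $z_i$ is a linear combination of $\ell_1u_1,\ldots,\ell_nu_n$ whose coefficients are constants depending only on $n$.
Again because $n$ is even, the map $(u_i)\mapsto(u_{i+1}-u_{i-1})$ with $u_0=u_{n+1}=0$ is invertible.
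Thus \eqref{eq:u} takes the form $tu=Ru$ with
\begin{align*}
R=C_1\operatorname{diag}(\ell_1,\ldots,\ell_n)\,C_2\operatorname{diag}(\ell_1,\ldots,\ell_n),
\end{align*}
where $C_1$ and $C_2$ are constant matrices depending only on $n$.
\end{proof}

For $H\in\K[t]$, we denote by $H(R)$ the matrix obtained by substituting $R$ for $t$.

\begin{lemma}\label{lemma:generation}
We have $\chi(R)=0$.
Moreover, an $R$-stable subspace of $\K^n$ which is orthogonal to $\alpha$ and $\beta$ is zero.
\end{lemma}

\begin{proof}
The chain rule and Euler's identity give
\begin{align}\label{eq:Euler}
\begin{aligned}
\langle\nabla\chi,\alpha\rangle&=\chi_\lambda,&\qquad\langle\nabla\chi,\ell\rangle&=n\chi-2t\chi_t,\\
\langle\nabla L,\alpha\rangle&=L_\lambda,&\langle\nabla L,\ell\rangle&=(n-1)L-2tL_t.
\end{aligned}
\end{align}
Let $\Delta$ be the determinant of this $2\times2$ array.
We claim that no irreducible factor $H$ of $\chi$ divides $\Delta$.

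The polynomial $H(\lambda,0)$ has a root, and this is a simple root of $\chi(\lambda,0)$.
So there is a power series $\lambda(t)\in\C[[t]]$ with $H(\lambda(t),t)=0$, along which $\chi_\lambda\neq0$.
Put $\phi(t)=L(\lambda(t),t)$, which is nonzero by \eqref{eq:unit}.
Since $\lambda'(t)=-\chi_t/\chi_\lambda$, along this branch we have
\begin{align*}
\Delta=\chi_\lambda\cdot\big((n-1)\phi-2t\phi'\big).
\end{align*}
If the lowest term of $\phi$ is $ct^k$, then the second factor contains the term $(n-1-2k)ct^k$.
This is nonzero because $n-1$ is odd, and the claim follows.

Let $\tau$ be one of the $g$ distinct roots of $\chi$ in $\overline\K$, and let $E_\tau$ be the span of the values of $\nabla\chi$ and $\nabla L$ at $t=\tau$.
By the claim, $E_\tau$ is two-dimensional and contains no nonzero vector orthogonal to both $\alpha$ and $\ell$.
By Proposition~\ref{proposition:operator}, $R$ acts on $E_\tau$ as the scalar $\tau$.
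As $n=2g$, we get $\overline\K{}^n=\bigoplus_\tau E_\tau$, and in particular $\chi(R)=0$.
After extension of scalars to $\overline\K$, a nonzero $R$-stable subspace contains a nonzero vector of some $E_\tau$.
It cannot then be orthogonal to both $\alpha$ and $\beta$.
\end{proof}

\section{Minimal indices}
\label{section:indices}

In order to bound $\dim T(F,G)$, we allow variations of all degrees.
Set
\begin{align*}
E&\coloneqq\C[\lambda]^n,\\
N&\coloneqq\{v\in E\mid\delta(v)\in(F,G)\},\\
\Lambda&\coloneqq\{s\in\K^n\mid\langle s,v\rangle\in\C[\lambda]\ \textrm{for all}\ v\in N\}.
\end{align*}
Then $N\subset E\subset\Lambda$, and $\alpha,\beta\in N$ by the first row of \eqref{eq:Euler}.

\begin{lemma}\label{lemma:duality}
The map $\delta$ induces an isomorphism $E/N\cong Q$.
The module $\Lambda$ is $R$-stable, and $\Lambda/E\cong\Hom_\C(Q,\C)$ as $\C[\lambda,t]$-modules, where $t$ acts on $\Lambda/E$ by $R$.
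\end{lemma}

\begin{proof}
By Proposition~\ref{proposition:operator}, we have $\delta(R^{\mathsf T}v)\equiv t\,\delta(v)\pmod\chi$.
Hence $N$ is stable under $R^{\mathsf T}$, its dual $\Lambda$ is stable under $R$, and the image of $E$ in $Q$ is an ideal.
This ideal contains $\partial_1\chi=D^{[2,n]}$, so it contains $t^{n-1}$ by \eqref{eq:unit}.
But $t$ is a unit of $Q$, since $F(\lambda,0)$ and $G(\lambda,0)$ are coprime.
This proves the first assertion.

The bilinear form now identifies $\Lambda/E$ with $\Hom_{\C[\lambda]}(Q,\K/\C[\lambda])$, compatibly with the action of $t$.
Taking the sum of the residues at finite points identifies the latter module with $\Hom_\C(Q,\C)$.
\end{proof}

Choose a basis $v^1,\ldots,v^n$ of $N$ for which the sum of the degrees $m_i=\deg v^i\geq0$ is minimal (cf.\ \cite{For}).
We call the $m_i$ the \emph{minimal indices}.
The leading coefficient vectors of the $v^i$ are linearly independent, for a relation among them would allow us to lower one degree.
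Thus the matrix with columns $v^i$ has the form $(C+O(\lambda^{-1}))\operatorname{diag}(\lambda^{m_i})$ with $C\in\GL_n(\C)$.
Taking the determinant, we obtain $\sum_im_i=\dim_\C E/N=2ef$.
Taking the inverse transpose, we see that the dual basis $s^1,\ldots,s^n$ of $\Lambda$ has degrees $-m_i$ and independent leading coefficient vectors.
For $\phi_i\in\K$ it follows that
\begin{align}\label{eq:degrees}
\deg\sum_i\phi_iv^i=\max_i(\deg\phi_i+m_i),\qquad
\deg\sum_i\phi_is^i=\max_i(\deg\phi_i-m_i).
\end{align}

\begin{definition}
For $k\geq1$, we set $P_k\coloneqq\Span_\K\{s^i\mid m_i\geq k\}$ and $\nu_k\coloneqq\dim_\K P_k$.
\end{definition}

We have $P_1\supset P_2\supset\cdots$ and
\begin{align}\label{eq:total}
\sum_{k\geq1}\nu_k=\sum_{i=1}^nm_i=2ef.
\end{align}
The space $T(F,G)$ embeds in the space of vectors of $N$ of degree at most $1$.
So \eqref{eq:degrees} gives
\begin{align}\label{eq:tangent_indices}
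\dim T(F,G)\leq\sum_{i=1}^n\max(2-m_i,0)=2n-\nu_1-\nu_2.
\end{align}
Our task is therefore to prove that $\nu_1+\nu_2\geq n-2$.

\begin{lemma}\label{lemma:filtration}
The following hold.
\begin{enumerate}
\item $RP_{k+2}\subset P_k$ for all $k\geq1$.
\item $P_1$ contains no nonzero $R$-stable subspace.
\item $m_i\leq2e$ for all $i$, that is, $P_{2e+1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:degrees}, $P_k$ is spanned by the elements of $\Lambda$ of degree at most $-k$.
The matrix $R$ preserves $\Lambda$ and raises degrees by at most $2$.

(2) If $s\in\Lambda$ has negative degree, then $\langle s,\alpha\rangle$ and $\langle s,\beta\rangle$ are polynomials of negative degree, so they vanish.
Now apply Lemma~\ref{lemma:generation}.

(3) Let $s\in\Lambda$ have degree at most $-2e-1$.
By Lemma~\ref{lemma:duality}, $F(R)s$ lies in $E$.
It has negative degree because $\deg F(R)\leq2e$, so $F(R)s=0$.
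Hence the span of $s,Rs,\ldots,R^{e-1}s$ is $R$-stable.
This span lies in $P_1$ by (1), and so $s=0$ by (2).
\end{proof}

\begin{example}
If $e=1$, then \eqref{eq:total} and Lemma~\ref{lemma:filtration}~(3) give $\nu_1+\nu_2=2f=n-2$.
For larger $e$, the sum \eqref{eq:total} has $2e$ terms, and we must show that they decrease fast enough.
\end{example}

\begin{definition}
A subspace $P\subset\K^n$ of dimension $p$ is a \emph{progression} if it has a basis of the form $s,Rs,\ldots,R^{p-1}s$.
The zero subspace counts as a progression.
\end{definition}

\begin{lemma}\label{lemma:Vosper}
Let $0\neq P\subset P'\subset P_1$ be subspaces such that $RP\subset P'$ and $\dim P'\leq\dim P+1$.
Then $P$ and $P'$ are progressions.
\end{lemma}

\begin{proof}
Since $P$ is not $R$-stable, we have $P'=P+RP$ and $\dim P'=\dim P+1$.
So it suffices to show that $P$ is a progression.
We use induction on $\dim P$, the case $\dim P=1$ being clear.
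The subspace $P''=\{s\in P\mid Rs\in P\}$ has codimension one in $P$.
If $\dim P>1$, then the inductive hypothesis applies to the pair $P''\subset P$.
\end{proof}

\begin{lemma}\label{lemma:drop}
Let $b\geq1$.
If $P_{2b+1}$ is not a progression, then
\begin{align*}
\nu_{2b+1}+\nu_{2b+2}\leq\nu_{2b-1}+\nu_{2b}-4.
\end{align*}
\end{lemma}

\begin{proof}
The assumption implies $\nu_{2b+1}\geq2$.
Lemma~\ref{lemma:Vosper}, applied to $P_{2b+1}\subset P_{2b-1}$, shows that $\nu_{2b-1}\geq\nu_{2b+1}+2$.
Suppose that $\nu_{2b}\leq\nu_{2b+2}+1$.
Then $P_{2b+2}\neq0$, and the same lemma shows that $P_{2b+2}$ and $P_{2b}$ are progressions.
The space $P_{2b+1}$ lies between them and hence equals one of them, a contradiction.
So $\nu_{2b}\geq\nu_{2b+2}+2$ as well.
\end{proof}

It remains to control the minimal indices inside a progression.
The next proposition does this, and its proof uses the two factors $F$ and $G$ simultaneously.

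\begin{proposition}\label{proposition:key}
Suppose that $P_k$ has a basis $s,Rs,\ldots,R^{p-1}s$ with $p\geq1$, and that the annihilator of $s$ in $\K[t]$ is generated by $\chi$.
Let $p=p_1+p_2$ with $0\leq p_1\leq f$ and $0\leq p_2\leq e$.
Then
\begin{align*}
\sum_{m_i<k}m_i\geq2(f-p_1)(e-p_2).
\end{align*}
\end{proposition}

\begin{proof}
We compare the following two elements of $\bigwedge^p\K^n$:
\begin{align*}
\xi=\bigwedge_{a=0}^{p-1}R^as,\qquad
\eta=\bigwedge_{a=0}^{p_1-1}R^aF(R)s\ \wedge\ \bigwedge_{a=0}^{p_2-1}R^aG(R)s.
\end{align*}
We first check that $\eta\neq0$.
A linear relation among its factors gives $U,V\in\K[t]$ with $\deg_tU<f$ and $\deg_tV<e$ such that $FG$ divides $UF+VG$.
Since $F$ and $G$ are coprime, $G$ divides $U$ and $F$ divides $V$.
Thus $U=V=0$.

For $c\in\C$, let $\OO$ be the localization of $\C[\lambda]$ at the prime $\pi=\lambda-c$, and let $\Lambda_c$ and $E_c$ be the corresponding localizations.
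For a lattice $M\subset\K^n$ over $\OO$ and $0\neq\zeta\in\bigwedge^p\K^n$, we write $\ord(\zeta,M)$ for the largest integer $r$ such that $\zeta\in\pi^r\bigwedge^pM$.

\smallskip
\noindent\textbf{Claim 1.} \emph{For every $c\in\C$, we have $\ord(\xi,\Lambda_c)\leq\ord(\eta,E_c)$.}
\smallskip

Multiplying $s$ by an element of $\K^*$ changes both sides by the same amount.
So we may assume that $\Lambda_c\cap P_k$ is contained in $M_0=\bigoplus_{a<p}\OO R^as$, but not in $\pi M_0$.
Put
\begin{align*}
z=\len M_0/(\Lambda_c\cap P_k).
\end{align*}
Since $\Lambda_c\cap P_k$ is a direct summand of $\Lambda_c$, we have $\ord(\xi,\Lambda_c)=-z$.

Consider the ideals
\begin{align*}
\mathfrak i=\{H\in\OO[t]\mid H(R)s\in\Lambda_c\},\qquad
\mathfrak j=\{H\in\OO[t]\mid H(R)s\in E_c\}.
\end{align*}
We have $\mathfrak j\subset\mathfrak i$.
Both ideals contain $\chi$ and a power of $\pi$, so they have finite colength.
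By the normalization of $s$, the ideal $\mathfrak i$ contains a polynomial of degree less than $p$ in $t$ which is nonzero modulo $\pi$.
Nakayama's lemma then shows that $1,t,\ldots,t^{p-1}$ generate $\OO[t]/\mathfrak i$ over $\OO$.
Consequently
\begin{align}\label{eq:colength}
\len\OO[t]/\mathfrak i=z.
\end{align}

The map $H\mapsto H(R)s$ embeds $\mathfrak i/\mathfrak j$ in $\Lambda_c/E_c$.
By Lemma~\ref{lemma:duality}, the $\C$-linear dual of $\mathfrak i/\mathfrak j$ is therefore a quotient of $\OO[t]/(F,G)$.
Write this quotient as $\OO[t]/\mathfrak a$.
Then $\mathfrak a$ is the annihilator of $\mathfrak i/\mathfrak j$, so
\begin{align*}
\mathfrak a\supset\mathfrak j+(F,G),\qquad\len\OO[t]/\mathfrak a=\len\mathfrak i/\mathfrak j.
\end{align*}
Combining this with \eqref{eq:colength}, we obtain
\begin{align}\label{eq:poles}
\len\big(\mathfrak j+(F,G)\big)/\mathfrak j
\leq\len\mathfrak a/\mathfrak j
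=\len\OO[t]/\mathfrak j-\len\mathfrak i/\mathfrak j=z.
\end{align}

Let $M_1$ be the $\OO$-span of the $p$ factors of $\eta$.
Every element of $M_1$ has the form $H(R)s$ with $H\in(F,G)$.
By \eqref{eq:poles}, the submodule $M_1\cap E_c$ has colength at most $z$ in $M_1$.
Hence $\pi^z\eta\in\bigwedge^pE_c$, which proves Claim~1.

\smallskip
\noindent\textbf{Claim 2.} \emph{We have $-\deg\xi\leq-\deg\eta+2ep_1+2fp_2-2p_1p_2$.}
\smallskip

We repeat the argument at infinity.
Let $\OO$ be the ring of rational functions of degree at most $0$, let $\pi=1/\lambda$, and replace both $\Lambda_c$ and $E_c$ by $\OO^n$.
Replace $t,R,F,G,\chi$ by their quotients by $\lambda^2,\lambda^2,\lambda^{2e},\lambda^{2f},\lambda^n$, respectively.
The new $R$ preserves $\OO^n$.
The new $F,G,\chi$ are polynomials over $\OO$ in the new variable $t$, with constant leading coefficients.
We obtain \eqref{eq:colength} as before.
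Now $\mathfrak i=\mathfrak j$, so \eqref{eq:poles} holds with $\mathfrak a=\OO[t]$.
Since $\ord(\zeta,\OO^n)=-\deg\zeta$, the conclusion reads
\begin{align*}
-\deg\xi+p(p-1)\leq-\deg\eta+2ep_1+2fp_2+p_1(p_1-1)+p_2(p_2-1).
\end{align*}
This is Claim~2.

\smallskip
Finally, write $\xi=\phi\cdot\bigwedge_{m_i\geq k}s^i$ with $\phi\in\K^*$.
The $s^i$ form a basis of $\Lambda$ and have independent leading coefficient vectors.
Therefore
\begin{align*}
\sum_{c\in\C}\ord(\xi,\Lambda_c)-\deg\xi
=\deg\phi-\Big(\deg\phi-\sum_{m_i\geq k}m_i\Big)=\sum_{m_i\geq k}m_i.
\end{align*}
By looking at one nonzero coordinate of $\eta$, we see that $\sum_{c\in\C}\ord(\eta,E_c)-\deg\eta\leq0$.
Adding Claim~2 to the inequalities of Claim~1, we conclude that
\begin{align*}
\sum_{m_i\geq k}m_i\leq2ep_1+2fp_2-2p_1p_2=2ef-2(f-p_1)(e-p_2).
\end{align*}
In view of \eqref{eq:total}, this is the assertion.
\end{proof}

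\section{Proof of Theorem~\ref{theorem:main}}
\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By \eqref{eq:tangent_indices}, it suffices to derive a contradiction from the assumption
$\nu_1+\nu_2\leq2g-3$.

Let $r\geq1$ be the least integer such that $P_{2r+1}$ is a progression.
By Lemma~\ref{lemma:filtration}~(3), we have $r\leq e$.
Put
\begin{align*}
p=\nu_{2r+1},\qquad\rho=g-p-r,\qquad\sigma=\sum_{m_i\leq2r}m_i=\sum_{k=1}^{2r}(\nu_k-p).
\end{align*}
By Lemma~\ref{lemma:drop} and the choice of $r$, we have $\nu_{2b+1}+\nu_{2b+2}\leq2g-3-4b$ for $0\leq b<r$.
Summing over $b$, we obtain
\begin{align}\label{eq:upper}
\sigma\leq r(2g-3)-2r(r-1)-2rp=2r\rho-r.
\end{align}
In particular $\rho>0$.
We now show that $\sigma\geq2r\rho$, which contradicts \eqref{eq:upper}.

\smallskip
\noindent\textbf{Case (i):} Suppose that $\rho\geq e$.
Each of the $p$ indices exceeding $2r$ is at most $2e$.
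By \eqref{eq:total} and $f-p=\rho+r-e$, we have
\begin{align*}
\sigma\geq2e(f-p)=2r\rho+2(e-r)(\rho-e)\geq2r\rho.
\end{align*}

\noindent\textbf{Case (ii):} Suppose that $\rho<e$.
Then $p=g-r-\rho>g-2e\geq0$.
Let $s,Rs,\ldots,R^{p-1}s$ be a basis of $P_{2r+1}$.
By Lemma~\ref{lemma:filtration}~(1), the vectors $s,Rs,\ldots,R^{p+r-1}s$ all lie in $P_1$.
Their span is not $R$-stable by Lemma~\ref{lemma:filtration}~(2).
Hence a generator $H$ of the annihilator of $s$ in $\K[t]$ satisfies
\begin{align*}
\deg_tH>p+r=g-\rho>g-e.
\end{align*}
By Lemma~\ref{lemma:generation}, $H$ divides $\chi$.
By Gauss's lemma and the choice of $F$, every irreducible factor of $\chi$ in $\K[t]$ has degree at least $e$.
It follows that $H$ is equal to $\chi$ up to a scalar.
We may therefore apply Proposition~\ref{proposition:key} with $k=2r+1$, $p_1=f-\rho$, and $p_2=e-r$.
It gives $\sigma\geq2\rho r$.
\end{proof}

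\section{Quadratic factors}
\label{section:quadratic}

We return to the graded ring $S$, and allow $n\geq3$ of either parity.
For $v\in S_1^n$, set
\begin{align*}
W(v)\coloneqq\sum_{k=1}^nv_k\,t^{n-k}\big(D^{[1,k-1]}\big)^2.
\end{align*}
By Lemma~\ref{lemma:identity} and \eqref{eq:Jacobian}, we have
\begin{align}\label{eq:W}
L\,\delta(v)\equiv W(v)\pmod\chi.
\end{align}

\begin{lemma}\label{lemma:triangular}
Let $\ell\in\VV_n$, and let $F$ be a factor of $\chi$ with index set $I$.
Let $v_m$ be the last nonzero entry of a nonzero vector $v\in S_1^n$.
If $F$ divides $W(v)$, then $\ell_j$ divides $v_m$ for every $j\in I$ with $j\geq m$.
\end{lemma}

\begin{proof}
Since $F$ is prime to $t$, it divides $W(v)/t^{n-m}$.
Setting $t=0$, we see that $\prod_{j\in I}\ell_j$ divides $v_m(\ell_1\cdots\ell_{m-1})^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:intro_quadratic}]
By Proposition~\ref{proposition:models}, we may compute codimensions in $\VV_n$.
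Up to a scalar, an irreducible element of $S_2$ has the form $t-q$, where $q$ is a binary quadratic form.
Let $Y$ be the set of pairs $(\ell,q)$ with $\ell\in\VV_n$ and $\chi(x,y,q)=0$.
It is defined by $n+1$ equations in a smooth variety of dimension $2n+3$.
So all its components have dimension at least $n+2$.
At each point of $Y$, the form $q$ is a nonzero multiple of $\ell_i\ell_j$ for a unique pair $i<j$.
This splits $Y$ into disjoint closed subsets, which project bijectively onto the sets $\tilde\RR_n^{i,j}$.
Hence every component of $\tilde\RR_n^{i,j}$ has codimension at most $n-2$.

For the opposite inequality, let $\chi=FG$, where $F=t-q$ has index set $\{i,j\}$.
Reversing the order of the $\ell_k$ if necessary, we may assume that $i+j\geq n+1$.
Consider the space
\begin{align*}
X=\{v\in S_1^n\mid v_k\in\C\ell_i\ \textrm{for}\ i<k\leq j,\ \ v_k=0\ \textrm{for}\ k>j\},
\end{align*}
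which has dimension $i+j$.
We claim that $v\mapsto\delta(v)\bmod F$ is injective on $X$.
Otherwise let $v_m$ be the last nonzero entry of a nonzero vector in the kernel, and apply \eqref{eq:W} and Lemma~\ref{lemma:triangular}.
If $m\leq i$, then both $\ell_i$ and $\ell_j$ divide the linear form $v_m$.
If $i<m\leq j$, then $\ell_j$ divides $v_m\in\C\ell_i$.
Both are impossible.

This injection sends $X\cap T(F,G)$ into the image of $G\cdot S_2$ in $S/(F)$.
That image has dimension at most $\dim S_2-1=3$.
Thus $T(F,G)$ has codimension at least $i+j-3$ in $S_1^n$.
By Lemma~\ref{lemma:tangent}, every component $Z$ of $\tilde\RR_n^{i,j}$ satisfies
\begin{align*}
n-2\leq i+j-3\leq\codim Z\leq n-2.
\end{align*}
So $i+j=n+1$ and $\codim Z=n-2$.
Conversely, the real pencil of Example~\ref{example:Kac} lies in $\RR_n^{i,n+1-i}$ for every $i\leq n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:intro_main}]
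The codimension of $\RR_n$ is at least $n-2$ by Corollary~\ref{corollary:lower}.
It is at most $n-2$ by Theorem~\ref{theorem:intro_quadratic}, since $\RR_n^{1,n}\subset\RR_n$.
\end{proof}

\begin{remark}
We have not determined the exact codimensions of the components on which all irreducible factors have degree at least $4$.
In particular, we do not claim that the sets $\RR_n^{i,n+1-i}$ account for all components of codimension $n-2$.
\end{remark}

\appendix

\section{Pencils of odd size}
\label{section:odd}

For completeness we verify the first line of \eqref{eq:conjecture}.
The recursion operator is not needed here.
Let $n\geq3$ be odd.

\begin{lemma}\label{lemma:linear}
The set of $\ell\in\VV_n$ for which $\chi$ has a factor of degree $1$ is nonempty and has pure codimension $(n-1)/2$.
\end{lemma}

\begin{proof}
Such a factor is a multiple of some $\ell_j$.
Let $\xi_k$ be the value of $\ell_k$ at a nonzero point where $\ell_j$ vanishes, so that $\xi_k\neq0$ for $k\neq j$.
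Expanding along the $j$-th row, we have
\begin{align*}
\chi=\ell_jD^{[1,j-1]}D^{[j+1,n]}-tD^{[1,j-2]}D^{[j+1,n]}-tD^{[1,j-1]}D^{[j+2,n]}.
\end{align*}
Therefore $\ell_j$ divides $\chi$ if and only if the identity
\begin{align*}
\cfrac{1}{\xi_{j-1}-\cfrac{t}{\xi_{j-2}-\cdots}}
=\cfrac{1}{-\xi_{j+1}-\cfrac{t}{-\xi_{j+2}-\cdots}}
\end{align*}
holds in $\C(t)$.
Here the two fractions have $j-1$ and $n-j$ entries, and an empty fraction is $0$.
The value of such a fraction at $t=0$ tells whether it is empty and, if not, gives its first entry.
By induction, the fraction determines its length and all its entries.
So the identity means that $j=(n+1)/2$ and $\xi_{j-k}=-\xi_{j+k}$ for $1\leq k<j$.
For fixed $\ell_j$ these are $(n-1)/2$ independent linear conditions.
They have a solution in $\VV_n$ by Example~\ref{example:Kac}.
\end{proof}

\begin{lemma}\label{lemma:higher}
Let $\ell\in\VV_n$ and $\chi=FG$, where $3\leq\deg F\leq\deg G=d$.
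Then $T(F,G)$ has codimension at least $d$ in $S_1^n$.
\end{lemma}

\begin{proof}
Put $m=\lceil d/2\rceil<(n+1)/2$.
After reversing the order if necessary, the index set of $F$ has at least two elements $j\geq(n+1)/2$.
Let $X$ be the space of all $v\in S_1^n$ with $v_k=0$ for $k>m$.
By Lemma~\ref{lemma:triangular}, the map $v\mapsto W(v)/t^{n-m}\bmod F$ is injective on $X$.

The forms $F,G,t$ vanish simultaneously only at the origin, so they are a regular sequence in $S$.
If $v\in X\cap T(F,G)$, then $W(v)\in(F,G)$ by \eqref{eq:W}, and hence $W(v)/t^{n-m}\in(F,G)$.
This form has degree $2m-1$, so modulo $F$ it lies in $G\cdot S_{2m-1-d}$.
As $2m-d\in\{0,1\}$, the latter space has dimension $2m-d$.
Thus $\dim(X\cap T(F,G))\leq2m-d=\dim X-d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:intro_all}]
By Theorem~\ref{theorem:intro_main}, we may assume that $n$ is odd.
Let $Z$ be a component of $\tilde\RR_n$, and consider an irreducible factor of the least degree at a general point of $Z$.
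If its degree is $1$, then $\codim Z\geq(n-1)/2$ by Lemma~\ref{lemma:linear}.
If its degree is $2$, then $\codim Z\geq n-2\geq(n-1)/2$ by Theorem~\ref{theorem:intro_quadratic}.
Otherwise $\codim Z\geq(n+1)/2$ by Lemmas~\ref{lemma:tangent} and \ref{lemma:higher}.
The value $(n-1)/2$ is attained by Lemma~\ref{lemma:linear}, and Proposition~\ref{proposition:models} transfers the result to $\UU_n$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BSZ}
C.~Bachoc, O.~Serra, and G.~Z\'emor,
\emph{An analogue of Vosper's theorem for extension fields},
Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 423--452.

\bibitem{For}
G.~D.~Forney, Jr.,
\emph{Minimal bases of rational vector spaces, with applications to multivariable linear systems},
SIAM J. Control \textbf{13} (1975), 493--520.

\bibitem{GGKM}
C.~S.~Gardner, J.~M.~Greene, M.~D.~Kruskal, and R.~M.~Miura,
\emph{Korteweg--de Vries equation and generalizations. VI. Methods for exact solution},
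Comm. Pure Appl. Math. \textbf{27} (1974), 97--133.

\bibitem{HS}
T.~Horiguchi and T.~Shirato,
\emph{Coordinate rings of regular nilpotent Hessenberg varieties in the open opposite Schubert cell},
arXiv preprint, February 2023.

\bibitem{KvM}
M.~Kac and P.~van Moerbeke,
\emph{On an explicitly soluble system of nonlinear differential equations related to certain Toda lattices},
Adv. Math. \textbf{16} (1975), 160--169.

\bibitem{Sha}
B.~Shapiro,
\emph{Reducibility of spectral curves of finite Jacobi pencils},
arXiv:2605.14817 (2026).

\end{thebibliography}

\end{document}
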